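\documentclass[preprint,12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Ising Spins on Randomly Multi-Branched Husimi Lattices:
Critical Equation of State, Griffiths Phase and Exact Transition Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical behavior of the Ising ferromagnet is determined rigorously on the Husimi square lattice whose levels have branch number 2 or 3 with probabilities $P_2$ and $P_3$. The transition line, previously fitted to numerical data, is obtained in closed form. The main result is an equation of state: along every path to the critical point, the mean magnetization is asymptotic to $A\alpha/(H^{-\alpha}-1)$, where $H$ is the field, $A$ is a single constant, and $\alpha(T)$ is an exactly known exponent that changes sign at $T_c$. Hence any amount of level randomness destroys the mean-field behavior of the deterministic lattice. The mean spontaneous magnetization vanishes linearly, its median has an essential singularity, and the critical isotherm is $A/\ln(1/H)$. Above $T_c$ the mean magnetization is of order $H^{\alpha}$ with $\alpha<1$, up to a second temperature that is also given in closed form. The same laws hold for random levels built from any finite list of ferromagnetic cells with unequal critical gains.
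\end{abstract}

\end{frontmatter}

\section{Introduction}

Recursive lattices reduce a many-body problem to the iteration of a map. On the Bethe lattice, and on the Husimi lattices made of squares or other units, the Ising ferromagnet orders when a fixed point of this map loses stability. The resulting singularities are of mean-field type: the magnetization is of order $(T_c-T)^{1/2}$ in zero field and of order $H^{1/3}$ at $T_c$ \cite{Baxter}.

To model a variable coordination number, Huang \cite{Huang} let two or three squares meet at the vertices of each level, with an independent choice for every level. Numerical iteration gave the transition line
\begin{equation}
T_c\approx-0.23436+1.04126\,e^{0.53187B},\qquad B=2P_2+3P_3 . \label{fit}
\end{equation}
The transition was described as similar to the deterministic one, apart from strong fluctuations. The meaning of Eq.~\eqref{fit} was left open, together with the hypothesis that randomness lowers $T_c$.

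Much is known for trees. Lyons \cite{Lyons} located the transition on an arbitrary tree, and Pemantle and Peres \cite{PP} gave a criterion for order at $T_c$ itself. If the \emph{vertices} branch independently, with bounded degrees, the exponents remain mean-field \cite{DGH,AB}. Disorder shared by a whole \emph{level} is closer to the layered McCoy--Wu model, for which linear and logarithmic laws and varying exponents were found from a continuum limit and by renormalization \cite{McCoy,Fisher}. It also resembles mean-field growth in a random temporal environment, where such laws were derived from Langevin equations and from a reflected random walk approximation \cite{Vazquez,VH}.

The closest rigorous work concerns the M\"obius recursion of Derrida and Hilhorst \cite{DH} for the random-field chain. Its power law at a fixed off-critical point was proved for disorder with a smooth density \cite{GGG}. Its logarithmic law exactly at criticality was proved in Refs.~\cite{GG,Collin,DMSS,CGGH}. These theorems keep the disorder law fixed, so they do not describe the passage through the critical point.

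In this work we prove, for Huang's lattice and a general class containing it, that the magnetization $m$ at the origin satisfies
\begin{equation}
\E m\sim A\,\frac{\alpha(T)}{H^{-\alpha(T)}-1}\qquad\text{as }(T,H)\to(T_c,0), \label{main}
\end{equation}
with the same constant $A$ along every path (Theorem~\ref{eos}). We also obtain the distribution of $m$ with an error bound, the singular response above $T_c$, and the exact replacement of Eq.~\eqref{fit}. The criterion for $T_c$ is the Husimi counterpart of the tree results, and the form of Eq.~\eqref{main} is the one suggested by the random walk picture. What is new, to our knowledge, is the critical theory of these lattices, proved with sharp asymptotics, jointly in $T$ and $H$, for discrete disorder of fixed strength.

\section{Modeling and Calculation}

\subsection{Lattice Construction}

A \emph{cell} is a finite connected graph with at least two vertices, couplings $J_{ij}>0$, and a marked base vertex. Let $\Gamma_0,\Gamma_1,\dots$ be drawn independently from a finite list of cells, each with a fixed positive probability. Level $0$ is the origin. A copy of $\Gamma_n$ is attached by its base to every vertex of level $n$, and the new vertices form level $n+1$.

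The lattice solved in Ref.~\cite{Huang} has $J_{ij}=1$ and two cells: one square, with probability $P_2$, and two squares sharing their base, with probability $P_3=1-P_2$. A vertex of level $n\ge1$ then belongs to $B_n=2$ or $3$ squares. We call this the random Husimi lattice and assume $0<P_3<1$.

Spins $S_i=\pm1$ carry the weight
\[
\exp\Big(\frac1T\sum_{\langle i,j\rangle}J_{ij}S_iS_j+H\sum_iS_i\Big),\qquad 0\le H<1 .
\]
We fix the spins of level $N$ to $+1$ and let $N\to\infty$. The thermal mean of the spin at the origin is $m$. The symbols $\PP$ and $\E$ refer to the choice of cells. We write $X\sim Y$ if $X/Y\to1$, and $X\asymp Y$ if $X/Y$ stays between two positive constants. The constant $C$ may change from line to line.

\subsection{Partial Partition Function and Cavity Field}

For a single cell, let $Z_\pm(h)$ be the partition function with the base spin $S_0$ fixed to $\pm1$ and a field $h$ on every other spin. Define the transmitted field and the \emph{gain} by
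\[
f(h)=\frac12\ln\frac{Z_+(h)}{Z_-(h)},\qquad a=f'(0).
\]
For one square, with $w=e^{4/T}$, the eight configurations give
\[
Z_+(h)=Z_-(-h)=we^{3h}+3e^{h}+(2+w^{-1})e^{-h}+e^{-3h}.
\]
Call the resulting map $g$. Its gain is
\begin{equation}
\lambda(T)=g'(0)=\frac{3w^2-2w-1}{w^2+6w+1}. \label{lambda}
\end{equation}
Level $n$ of the random Husimi lattice has $f_n=(B_n-1)g$ and $a_n=(B_n-1)\lambda$.

Besides the FKG and Griffiths inequalities we use the following result of Ding, Song and Sun \cite[Theorem~1.1]{DSS}. In a finite Ising ferromagnet, fix a set of spins to $+1$ or to $-1$. The difference between the two resulting means of any other spin is largest when all external fields vanish.

\begin{lemma}\label{cell}
For every cell, $f$ is odd, bounded and strictly increasing in $h$, is analytic in $(T,h)$, and satisfies $f'\le a$. Moreover $da/dT<0$, and $a$ falls from the number of non-base vertices to $0$ as $T$ goes from $0$ to $\infty$.
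\end{lemma}

\begin{proof}
Oddness and analyticity are clear, and $f(\infty)=\sum_vJ_{0v}/T$. We have
\[
f'(h)=\tfrac12\sum_{v\ne0}\big(\langle S_v\rangle_{+,h}-\langle S_v\rangle_{-,h}\big).
\]
Each term is nonnegative by FKG and is largest at $h=0$ by Ref.~\cite{DSS}. At $h=0$ we get $a=\sum_{v\neq0}\langle S_0S_v\rangle>0$, which gives both limits of $a$. Being analytic, nondecreasing and nonconstant, $f$ is strictly increasing. Finally, $da/d(1/T)$ is the sum of the terms $J_{ij}\mathrm{Cov}(S_0S_v,S_iS_j)$. They are nonnegative by Griffiths' inequality, and positive when $\{i,j\}=\{0,v\}$.
\end{proof}

Put $F_n=H+f_n$. Summing over the outer levels shows that a vertex of level $n$ receives from $H$ and from its descendants the cavity field
\[
h_n=\lim_{N\to\infty}F_n\circ\dots\circ F_{N-1}(\infty).
\]
The limit is decreasing, and
\begin{equation}
h_n=H+f_n(h_{n+1}),\qquad m=\tanh h_0 . \label{rec}
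\end{equation}
The $h_n$ are uniformly bounded and identically distributed, and $h_n$ is independent of $\Gamma_0,\dots,\Gamma_{n-1}$. As an infimum of continuous increasing functions of $H$, each $h_n$ is right-continuous in $H$. The ``solution'' of Ref.~\cite{Huang} is $x_n=\frac12[1+\tanh g(h_{n+1})]$. By the ergodic theorem its average over the levels is $\bar x=\E x_0$.

Assume that some cell has more than two vertices. By Lemma~\ref{cell}, $\mu(T)=\E\ln a$ then has exactly one zero, which we call $T_c$. Assume also that the gains at this temperature are not all equal:
\[
\sigma^2=\mathrm{Var}\,\ln a(T_c)>0 .
\]
These are our only hypotheses. For the random Husimi lattice, $\sigma^2=P_2P_3(\ln2)^2$.

The temperatures with $\min a<1<\max a$ form an interval $(T_-,T_+)$ containing $T_c$. On this interval consider $\theta^{-1}\ln\E a^\theta$, continued by $\mu$ at $\theta=0$. It runs from $\min\ln a<0$ to $\max\ln a>0$ as $\theta$ runs over the real line. Its $\theta$-derivative is positive by strict convexity of $\ln \E a^\theta$, and its $T$-derivative is negative. It therefore has a unique zero $\theta=\alpha(T)$, which is analytic and increasing in $T$, with
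\begin{equation}
\E a^{\alpha}=1,\qquad\alpha(T_c)=0,\qquad\alpha'(T_c)=2|\mu'(T_c)|/\sigma^2 . \label{alpha}
\end{equation}
The equation $\E a^\theta=1$ has no real solutions other than $0$ and $\alpha$.

We will use the notation
\[
L=\ln\frac1H,\quad s(z)=\int_0^ze^{\alpha t}dt,\quad
\Phi=\frac1{s(L)}=\frac{\alpha}{H^{-\alpha}-1},\quad\eps=|\alpha|+\frac1L .
\]
In particular $\Phi=1/L$ at $T=T_c$, and $\Phi=\max(-\alpha,0)$ at $H=0$. For $0\le z\le L$,
\begin{equation}
\frac{s'(z)}{s(L)}\le\frac{|\alpha|}{1-e^{-|\alpha|L}}\le\eps . \label{lip}
\end{equation}

\subsection{Calculation of the Field Distribution}

Let $u(z)=\PP(h_0\ge e^{-z})$, a nondecreasing function. Inverting Eq.~\eqref{rec} turns the calculation of $u$ into a gambler's ruin problem. This is the standard duality of monotone recursions \cite{Siegmund,AS}. Because we need estimates that are uniform as $\alpha$ changes sign, we add an explicit correction to the usual ruin martingale.

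\begin{lemma}\label{tail}
Every $T^*\in(T_-,T_+)$ has a neighborhood, and positive constants $R,c,C,H_0$, with the following property. For $T$ in the neighborhood, $0<H<H_0$ and $R\le z\le L-R$,
\begin{equation}
\max(c,1-C\eps)\,\frac{[s(z-1)-s(R+1)]_+}{s(L)}\le u(z)\le\frac{s(z+1)+C}{s(L-R-1)}, \label{bounds}
\end{equation}
where $[t]_+=\max(t,0)$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ different from $|\alpha(T^*)|$. Take a compact neighborhood of $T^*$ on which $\kappa_\pm=\E a^{\alpha\pm\gamma}-1$ do not vanish, one fixed ``weak'' cell has $a<1$, and one fixed ``strong'' cell has $a>1$. All estimates below are uniform on it.

\emph{Step 1: the inverse chain.} Let $R$ be large and $D=[R,L-R]$. For $z\in D$ put $\phi_n(z)=-\ln f_n^{-1}(e^{-z}-H)$. Equation~\eqref{rec} gives $u(z)=\E u(\phi_0(z))$. Since $f^{-1}(x)=(x/a)(1+O(x))$,
\begin{equation}
\phi_n(z)=z+\ln a_n+O(e^{-z}+e^{z-L}). \label{step}
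\end{equation}
Start from $\zeta_0=z$ and run $\zeta_{n+1}=\phi_n(\zeta_n)$ until the first time $\tau$ at which it leaves $D$. For large $R$, both the steps and the numbers $|\ln a|$ are bounded by a constant $d$ independent of $R$. The strong cell moves the chain up by at least a fixed amount, so $\tau$ is almost surely finite. Hence $u(z)=\E u(\zeta_\tau)$. With $q(z)=\PP(\zeta_\tau>L-R)$, monotonicity of $u$ gives
\begin{equation}
q(z)\,u(L-R)\le u(z)\le q(z)+u(R). \label{uq}
\end{equation}

\emph{Step 2: the exit probability.} Define
\[
\rho(z)=e^{-\gamma z}+e^{\gamma(z-L)},\qquad
r(z)=e^{\alpha z}\Big(\frac{e^{-\gamma z}}{\kappa_-}+\frac{e^{\gamma(z-L)}}{\kappa_+}\Big).
\]
By the definitions of $\alpha$ and $\kappa_\pm$,
\[
\E s(z+\ln a)=s(z),\qquad\E r(z+\ln a)=r(z)+e^{\alpha z}\rho(z).
\]
On $D'=[R-d,L-R+d]$ we have $s'=e^{\alpha z}$ and $|r|+|r'|\le Ce^{-\gamma R}e^{\alpha z}$. By Eq.~\eqref{step}, replacing $z+\ln a$ by $\phi_0(z)$ for $z\in D$ changes the expectation of $s\pm r$ by at most
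\[
Ce^{\alpha z}(e^{-z}+e^{z-L})\le Ce^{-(1-\gamma)R}\,e^{\alpha z}\rho(z).
\]
These constants do not depend on $R$. Fix $R\ge d+1$ so large that this error is at most $e^{\alpha z}\rho(z)$, and that
\[
s(z-1)\le s(z)\pm r(z)\le s(z+1)\qquad\text{on }D' .
\]
Then $(s+r)(\zeta_{n\wedge\tau})$ is a bounded submartingale and $(s-r)(\zeta_{n\wedge\tau})$ is a bounded supermartingale. Optional stopping yields
\begin{align*}
s(z-1)&\le\E s(\zeta_\tau+1)\le q(z)s(L)+s(R+1),\\
s(z+1)&\ge\E s(\zeta_\tau-1)\ge q(z)s(L-R-1).
\end{align*}
That is,
\begin{equation}
\frac{s(z-1)-s(R+1)}{s(L)}\le q(z)\le\frac{s(z+1)}{s(L-R-1)}. \label{q}
\end{equation}

\emph{Step 3: the two ends of $D$.} If the first $n$ cells are all the weak one, then $h_0\le a^nh_n+H/(1-a)$. The strong cell has $f(x)\ge x$ for small $x$, so if the first $n$ cells are all strong and $nH$ is small, then $h_0\ge nH$. Fix $n$ large and then $H_0$ small, so that the weak run forces $h_0<e^{-R}$ and the strong run forces $h_0\ge He^{R}$. Each run has probability at least some $c>0$. In particular $u(L-R)\ge c$.

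Since $H\le h_{j+1}\le C$, Eq.~\eqref{rec} confines $h_j/h_{j+1}$ between two positive constants. Thus $|\ln(h_0/h_n)|\le M$ for a constant $M$, whatever the cells. Decrease $H_0$ so that $L>2R+M$. The event $h_0\ge e^{-R}$ excludes the weak run and requires $h_n\ge e^{-R-M}$. The event $h_0<He^R$ excludes the strong run and requires $h_n<He^{R+M}$. By independence,
\begin{align*}
u(R)&\le(1-c)\,u(R+M),\\
1-u(L-R)&\le(1-c)\,[1-u(L-R-M)].
\end{align*}
Insert Eq.~\eqref{uq} on the right, and then use Eqs.~\eqref{q} and \eqref{lip}:
\begin{align*}
c\,u(R)&\le q(R+M)\le C/s(L-R-1),\\
c\,[1-u(L-R)]&\le1-q(L-R-M)\le C\eps .
\end{align*}
Together with Eqs.~\eqref{uq} and \eqref{q}, these bounds prove the lemma.
\end{proof}

\section{Results and Discussion}

\subsection{Spontaneous Magnetization and Equation of State}

We first confirm that $T_c$ is the transition temperature.

\begin{theorem}\label{tc}
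In zero field, almost surely $m>0$ if $T<T_c$, and $m=0$ if $T\ge T_c$.
\end{theorem}

\begin{proof}
As $H\downarrow0$, $u(z)$ decreases to its zero-field value. At $T_c$ we have $s(L-R-1)\to\infty$, so Eq.~\eqref{bounds} gives $u\equiv0$. For $T_-<T<T_c$ we have $s(\infty)<\infty$, so $u(R+3)>0$. In zero field the events $\{h_n>0\}$ coincide for all $n$, and Kolmogorov's zero--one law gives $h_0>0$ almost surely. The other temperatures follow because $m$ is nonincreasing in $T$ by Griffiths' inequality.
\end{proof}

The amplitude in the equation of state is determined by the maps at $T_c$ alone. Set $f^{-1}(x)=\infty$ for $x\ge f(\infty)$, write $\ln^+=\max(\ln,0)$, and define for $y>0$
\begin{equation}
Y_n=f_{n-1}^{-1}\circ\dots\circ f_0^{-1}(y)\Big|_{T=T_c},\qquad
V(y)=\lim_{n\to\infty}\E\ln^+\frac1{Y_n}. \label{V}
\end{equation}

\begin{theorem}\label{eos}
The limit \eqref{V} exists, and for every $k>0$ the number
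\[
A_k=\int_0^\infty V(y)\,d(\tanh^ky)
\]
is finite and positive. Let $(T,H)\to(T_c,0)$ in any manner, excluding only the half-line $H=0$, $T\ge T_c$, on which $m=\Phi=0$. Then $\PP(h_0\ge y)/\Phi\to V(y)$ for every $y>0$, and
\begin{equation}
\E m^k\sim A_k\,\frac{\alpha}{H^{-\alpha}-1}. \label{state}
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $H>0$, and put $v(y)=\PP(h_0\ge y)/\Phi$. In the limit considered, $\eps\to0$ and $s(z)\to z$ for fixed $z$. Also $s(L-R-1)/s(L)\to1$ by Eq.~\eqref{lip}. Lemma~\ref{tail} with $T^*=T_c$ therefore gives
\begin{equation}
\limsup\big|v(y)-\ln^+(1/y)\big|\le C \label{rough}
\end{equation}
for $y\le e^{-R}$, and by monotonicity for all $y>0$, with $C$ independent of $y$. Since $v$ is monotone and $\ln^+$ is continuous, Eq.~\eqref{rough} remains true with $v(y')$ in place of $v(y)$ whenever $y'\to y$. If instead $y'\to\infty$, then eventually $v(y')=0$, because $h_0$ is bounded.

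We now remove the error $C$ by iteration. Fix $y$ and $n$, and define $Y'_0=y$, $Y'_{j+1}=f_j^{-1}(Y'_j-H)$ with the actual values of $T$ and $H$. There are finitely many choices of the first $n$ cells. For each of them $Y'_n$ is eventually well defined and tends to $Y_n$ in $(0,\infty]$, because $f^{-1}(x)$ is continuous in $(T,x)$ as a map into $(0,\infty]$. The events $h_0\ge y$ and $h_n\ge Y'_n$ coincide, so $v(y)=\E v(Y'_n)$. Consequently
\begin{equation}
\limsup\big|v(y)-\E\ln^+(1/Y_n)\big|\le C\,\PP(Y_n<\infty). \label{fine}
\end{equation}
The event $Y_n<\infty$ means that $f_0\circ\dots\circ f_{n-1}(\infty)>y$ at $T_c$. Its probability tends to zero by Theorem~\ref{tc}. Letting $n\to\infty$ in Eq.~\eqref{fine} shows that $\lim v(y)$ and $V(y)$ both exist and are equal.

For the moments, write $\E m^k/\Phi=\int v(y)\,d(\tanh^ky)$. Once $\eps$ is small, $v(e^{-z})\le Ce^{kz/2}$ for all $z\ge R$. For $z\le L-R$ this follows from Eq.~\eqref{bounds}, and for larger $z$ from $v\le s(L)\le s(z+R)$. For $z<R$, $v$ is bounded. Dominated convergence gives Eq.~\eqref{state} with $A_k<\infty$. Equation~\eqref{rough} shows that $V(y)\to\infty$ as $y\to0$, so $A_k>0$.

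Finally, $\PP(h_0\ge y)$, $\E m^k$ and $\Phi$ are right-continuous in $H$. The joint limit therefore extends to the points with $H=0$ and $T<T_c$.
\end{proof}

The case $k=1$ is Eq.~\eqref{main}. On the two coordinate axes it reads
\begin{align}
\E m&\sim\frac{2A_1|\mu'(T_c)|}{\sigma^2}\,(T_c-T)&&(H=0,\ T\uparrow T_c), \label{beta}\\
\E m&\sim\frac{A_1}{\ln(1/H)}&&(T=T_c,\ H\downarrow0). \label{delta}
\end{align}
The exponents are thus $\beta=1$ and $\delta=\infty$, in place of $1/2$ and $3$, however small $P_2$ or $P_3$ may be. The ratio of the two amplitudes is the explicit number $\alpha'(T_c)$. The dominated convergence argument also applies with $\frac12\tanh g(y)$ in place of $\tanh y$, since this function vanishes at $0$ and its derivative is continuous in $(T,y)$. Hence $\bar x-\frac12$, the order parameter of Ref.~\cite{Huang}, obeys the same laws with another positive amplitude.

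\subsection{Fluctuation and Entropy}

All moments in Eq.~\eqref{state} have the same order, so $\E m^2/(\E m)^2$ diverges like $1/\Phi$. The large error bars found just below $T_c$ in Ref.~\cite{Huang} are therefore intrinsic. The whole distribution can be described.

\begin{theorem}\label{law}
For $(T,H)$ near $(T_c,0)$ with $\Phi>0$,
\[
\sup_{H<y\le1}\Big|\PP(m\ge y)-\frac{y^{-\alpha}-1}{H^{-\alpha}-1}\Big|
\le C\Big(|T-T_c|+\frac1{\ln(1/H)}\Big).
\]
At $T=T_c$ the fraction is read as $\ln y/\ln H$.
\end{theorem}

\begin{proof}
Let $H>0$ and $U(z)=s(z)/s(L)$ on $[0,L]$, extended by $0$ to the left and by $1$ to the right. By Eq.~\eqref{lip}, $U$ has Lipschitz constant at most $\eps$. Lemma~\ref{tail} then gives $|u-U|\le C\eps$ on $[R,L-R]$, and monotonicity extends this to all $z$. The bound survives the limit $H\downarrow0$. Since $h_0$ is bounded, so is $\ln(h_0/m)$, and replacing $h_0$ by $m$ costs another $C\eps$. It remains to put $y=e^{-z}$ and note that $|\alpha|\le C|T-T_c|$.
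\end{proof}

At $T_c$, the ratio $\ln m/\ln H$ becomes uniformly distributed on $[0,1]$. In zero field $\PP(m<y)=y^{|\alpha|}+O(|\alpha|)$, so
\[
\operatorname{median}(m)\asymp2^{-1/|\alpha|}\asymp
\exp\Big(-\frac{\ln2}{\alpha'(T_c)(T_c-T)}\Big)\qquad(T\uparrow T_c).
\]
The mean \eqref{beta} is carried by a fraction of order $T_c-T$ of the levels, on which the cavity field is of order one.

Ref.~\cite{Huang} also differentiated a sampled local free energy, found entropies above that of the disordered solution $x=\frac12$, and interpreted them as superheating. The Gibbs entropy of the spins has no such excess.

\begin{proposition}
For every realization and all $T>0$, $H\ge0$, the entropy of the spins in a finite connected union of cells is at most its value in the zero-field disordered solution at the same temperature.
\end{proposition}

\begin{proof}
Each outside branch touches the union at one vertex. The marginal law is therefore an Ising measure with fields $b_v$, which are nonnegative by Griffiths' first inequality. In the disordered solution they vanish. Put $W=\sum_vb_vS_v$ and multiply the fields by $t\in[0,1]$. The $t$-derivative of the entropy is $-\mathrm{Cov}(T^{-1}\sum J_{ij}S_iS_j+tW,\,W)$, which is nonpositive by Griffiths' second inequality.
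\end{proof}

\subsection{Griffiths Phase}

For $T>T_c$ the linearization of Eq.~\eqref{rec} is solved by $H\chi_n$, where
\[
\chi_n=1+a_n+a_na_{n+1}+\cdots .
\]
This series converges almost surely because $\mu<0$. For $T<T_+$ it has a power tail, caused by rare runs of strong cells.

Call $T$ \emph{arithmetic} if all values of $\ln a$ lie in $\ell\mathbb Z$ for some $\ell>0$, and take $\ell$ maximal. We use two known facts, valid here because $a$ takes finitely many positive values and $\E a^\alpha=1$ with $\alpha>0$. In the non-arithmetic case, $x^\alpha\PP(\chi_0>x)$ has a finite limit as $x\to\infty$ \cite{Kesten,Goldie}. In the arithmetic case it has a finite limit along $x=x_0e^{j\ell}$, $j\to\infty$, for all but countably many $x_0>0$ \cite{Grin}. In both cases $\PP(\chi_0>x)\le Cx^{-\alpha}$ follows by monotonicity.

\begin{theorem}\label{griffiths}
Fix $T\in(T_c,T_+)$ and $k>0$. As $H\downarrow0$,
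\begin{align*}
\E m^k&\sim H^k\,\E\chi_0^k&&\text{if }k<\alpha,\\
\E m^k&\asymp H^\alpha\ln(1/H)&&\text{if }k=\alpha,\\
\E m^k&\asymp H^\alpha&&\text{if }k>\alpha .
\end{align*}
In the last case $H^{-\alpha}\E m^k$ converges to a positive constant if $T$ is not arithmetic. If $T$ is arithmetic, it converges along every sequence $H=\eta e^{-j\ell}$ with $\eta>0$.
\end{theorem}

\begin{proof}
Lemma~\ref{tail} gives $\PP(h_0\ge y)\asymp(H/y)^\alpha$ for $He^R\le y\le e^{-R-3}$. The upper bound extends to all $y>0$, by monotonicity and the boundedness of $h_0$. Integrating against $ky^{k-1}dy$ and using $m\asymp h_0$ gives the orders stated for $k\ge\alpha$.

Next put $\Pi_n=a_0\cdots a_{n-1}$ and $\Delta_n=H\chi_n-h_n$. Since $\Pi_n\to0$, iteration of Eq.~\eqref{rec} gives
\[
\Delta_0=\sum_{n\ge0}\Pi_n\,[a_nh_{n+1}-f_n(h_{n+1})].
\]
By Lemma~\ref{cell} each bracket lies in $[0,Ch_{n+1}^2]$. Fix $\theta\in(\alpha/2,\alpha)$, so that $\E a^\theta<1$. The factors $\Pi_n$ and $h_{n+1}$ are independent. Minkowski's inequality, or subadditivity of $t^\theta$ if $\theta<1$, yields
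\begin{equation}
\E\Delta_0^\theta\le C\,\E h_0^{2\theta}\le CH^\alpha . \label{Delta}
\end{equation}
Hence $m/H\to\chi_0$ in probability. As $m/H\le\chi_0$ and $\E\chi_0^k<\infty$ for $k<\alpha$, dominated convergence settles that case.

Now let $k>\alpha$ and $X_n=f_0\circ\dots\circ f_{n-1}(H\chi_n)$. Since $0\le f_j'\le a_j$,
\[
|X_n-h_0|\le\Pi_n\Delta_n+H\sum_{j<n}\Pi_j .
\]
Using $\min(1,t)^k\le t^\theta$ and Eq.~\eqref{Delta}, we get
\[
\E|\tanh X_n-m|^k\le C(\E a^\theta)^nH^\alpha+C_nH^k ,
\]
where only $C_n$ depends on $n$. Since $H^{-\alpha}\E m^k$ is bounded, Minkowski's inequality (subadditivity if $k<1$) gives
\[
\lim_{n\to\infty}\limsup_{H\downarrow0}H^{-\alpha}\big|\E\tanh^kX_n-\E m^k\big|=0 .
\]
It thus suffices to prove the convergence for $X_n$ with $n$ fixed. The function $\Psi_n(y)=\E\tanh^k(f_0\circ\dots\circ f_{n-1}(y))$ is continuous, increasing, bounded, and $O(y^k)$ at $0$. By independence,
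\[
H^{-\alpha}\E\tanh^kX_n=\int_0^\infty H^{-\alpha}\,\PP(\chi_0>y/H)\,d\Psi_n(y).
\]
The integrand is at most $Cy^{-\alpha}$, which is integrable against $d\Psi_n$. By the facts quoted above it converges, in the stated sense, for all but countably many $y$. Dominated convergence completes the proof.
\end{proof}

In particular, $\E m/H$ diverges as $H\downarrow0$ throughout the range $0<\alpha\le1$, although there is no spontaneous magnetization. For $\alpha>1$ it tends to $1/(1-\E a)$.

\subsection{Branch Ratio vs. Transition Temperatures}

On the random Husimi lattice all these thresholds are explicit. By Eq.~\eqref{lambda}, the condition $G\lambda(T)=1$ with $G\ge1$ is the quadratic equation
\[
(3G-1)w^2-2(G+3)w-(G+1)=0 .
\]
Its positive root gives $T=\Theta(G)$, where
\begin{equation}
\Theta(G)=4\Big/\ln\frac{G+3+2\sqrt{G^2+2G+2}}{3G-1} \label{Theta}
\end{equation}
is increasing in $G$. Here $\mu=\ln(2^{P_3}\lambda)$ and $\E a^k=\lambda^k(P_2+2^kP_3)$. With $B=2+P_3$, the transition temperature and the temperature $T_k$ at which $\alpha=k$ are therefore
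\begin{equation}
T_c=\Theta(2^{B-2}),\qquad T_k=\Theta\big((P_2+2^kP_3)^{1/k}\big). \label{line}
\end{equation}
The endpoints $T_-=\Theta(1)$ and $T_+=\Theta(2)$ are the transition temperatures of the two deterministic lattices. The mean susceptibility is infinite for $T_c\le T\le T_1$, where $T_1=\Theta(B-1)$.

\begin{table}[ht]
\caption{Values of the closed forms \eqref{line} and the numerical estimates of Ref.~\cite{Huang}. The first and last columns are the deterministic lattices.}
\label{t1}
\centering
\small
\begin{tabular}{lccccccc}
\hline
$B$ & 2 & 2.1 & 2.3 & 2.5 & 2.7 & 2.9 & 3\\
\hline
$T_c$, Ref.~\cite{Huang} & 2.78 & 2.95 & 3.31 & 3.70 & 4.15 & 4.64 & 4.90\\
$T_c$, exact & 2.771 & 2.931 & 3.279 & 3.671 & 4.114 & 4.616 & 4.893\\
$T_1$, exact & 2.771 & 2.993 & 3.428 & 3.853 & 4.272 & 4.686 & 4.893\\
\hline
\end{tabular}
\end{table}

Table~\ref{t1} shows that the earlier estimates lie slightly above the exact line. Equation~\eqref{line} also explains the success of the fit \eqref{fit}. The function $\Theta(G)=2G+1+O(1/G)$ is nearly linear, while its argument, the geometric mean of $B_n-1$, is exactly exponential in $B$.

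The hypothesis that randomness lowers $T_c$ can now be settled. A nonrandom lattice with the fractional branch number $B$, in the sense of Ref.~\cite{HC}, has the map $(B-1)g$. It has a positive fixed point exactly when $(B-1)\lambda>1$, that is, for $T<T_1$. Since $2^{P_3}<1+P_3$ for $0<P_3<1$, we have $T_c<T_1$. The interval in which randomness removes the order is thus precisely the interval of infinite mean susceptibility.

\section{Conclusion}

The Ising ferromagnet on the level-wise random Husimi square lattice orders below $T_c=\Theta(2^{B-2})$, with $\Theta$ given by Eq.~\eqref{Theta}. Its transition is not that of the deterministic lattice. Near the critical point every moment of the magnetization is asymptotic to a constant times $\alpha/(H^{-\alpha}-1)$, and the logarithm of the magnetization follows a truncated exponential law. Above $T_c$ there is a Griffiths phase with a continuously varying exponent. The amplitudes $A_k$ are given by the convergent limit \eqref{V}; we have not found a closed form for them. The theorems apply equally to Bethe lattices with random levels, to mixtures of squares and cubes, and to couplings that vary from level to level, provided the gains at $T_c$ are not all equal.

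\end{document}
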